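\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{A short proof of the mean field limit for one dimensional Coulomb opinion dynamics with time dependent weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short, self-contained proof is given of the theorem of Ben-Porat, Carrillo and Galtung \cite{BCG} on well-posedness, stability and the mean field limit for 1D attractive Coulomb dynamics with time dependent weights. When the entropy inequality for the associated Burgers-type equation is written with quantile functions, it contains no space derivative of the test function. Kruzhkov's constant can then be replaced by any distribution function, and stability follows by adding two such inequalities. The proof covers all fluxes which are measurable in time and uniformly Lipschitz in the unknown, and it yields a stability constant independent of the supports.
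\end{abstract}

\section{Introduction}

\subsection{General background}

The subject of this note is the limit $N\to\infty$ in the system
\begin{equation}\label{eq:ode}
\begin{cases}
\dot x_i=\frac1N\sum_{j=1}^N m_j\sgn(x_j-x_i), & x_i(0)=x_i^0,\\[3pt]
\dot m_i=\frac1N\sum_{j=1}^N m_im_jS(x_i-x_j), & m_i(0)=m_i^0.
\end{cases}
\end{equation}
The \textit{opinions} $x_i\in\R$ attract each other through the Coulomb potential $|x|$, with $\sgn(0)=0$. The \textit{weights} $m_i$ start from values $m_i^0>0$ with $\frac1N\sum_i m_i^0=1$ and are exchanged through the kernel $S$. As in \cite{BCG}, we assume throughout that
\[
S\in C_0^\infty(\R)\ \text{is odd},\qquad \operatorname{supp}S\subset[-r,r],
\]
and we write $\phi\coloneqq S'$. The object of interest is the empirical measure $\mu_N(t)\coloneqq\frac1N\sum_i m_i(t)\delta_{x_i(t)}$, or equivalently its shifted distribution function
\begin{equation}\label{eq:FN}
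F_N(t,x)\coloneqq-\tfrac12+\mu_N(t)\big((-\infty,x]\big).
\end{equation}

For Lipschitz forces the mean field limit goes back to Dobrushin \cite{Dob} when the weights are constant, and to \cite{AP,PD} when they evolve. The discontinuous force in \eqref{eq:ode} was treated by Ben-Porat, Carrillo and Galtung \cite{BCG}. In the spirit of Brenier and Grenier \cite{BG}, they identify the limit of $F_N$ as the entropy solution of
\begin{equation}\label{eq:pde}
\partial_tF+\partial_x\big(A(t,F)\big)=\bS[F],\qquad
\bS[F](x)\coloneqq F(x)\,(\phi\star F)(x)-\int_{-\infty}^xF\,(\phi'\star F)\,dz,
\end{equation}
with the flux $A(t,u)=-u^2$. Here $\star$ is the usual convolution on $\R$. Later work on evolving weights uses the modulated energy in dimension $d\ge3$ \cite{BCJ} and the relative entropy on the torus \cite{BCH}.

\subsection{Main results}

We give a new proof of the main theorem of \cite{BCG} (Theorem 4.1 there, Theorem \ref{thm:main} below). It asserts that \eqref{eq:pde} is well posed for a general time dependent Lipschitz flux, that solutions are $L^1$-stable with respect to the datum and the flux, and that $F_N$ converges.

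The proof in \cite{BCG} follows Leslie and Tan \cite{LT1}. The flux is discretized, $F_N$ is shown to solve the discretized equation through the Rankine--Hugoniot and Oleinik conditions, and stability comes from Kruzhkov's doubling of variables \cite{Kr} combined with a $BV$ chain rule. The recent paper \cite{LT2} takes the same route for a related balance law.

Our argument rests on one observation. Let $X_F$ be the quantile function of a non-decreasing solution $F$. The substitution $x=X_F(u)$ removes the space derivative from the test function in the entropy inequality. We may therefore test with indicators of intervals, and use a different constant on each interval. This gives, for \textit{every} fixed shifted distribution function $G$,
\begin{equation}\label{eq:key}
\frac{d}{dt}\|F-G\|_1\le\int_\R\sgn(F-G)\,\bS[F]\,dx+\int_{-1/2}^{1/2}\sgn(X_F-X_G)\,\partial_uA(t,u)\,du.
\end{equation}
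Both signs are reversed when $F$ and $G$ are exchanged. Writing \eqref{eq:key} for each of two solutions against the other and adding, we are left with the difference of the sources and the difference of the fluxes, which is the stability estimate. The space variable is not doubled, and no singular kernel has to be controlled. All that remains of the doubling in time is the chain rule for a Lipschitz function of two real variables.

The same form of the entropy inequality shortens the other parts. One differentiation shows that $F_N$ is an entropy solution of the limit equation itself, so no discretized flux is needed and the mean field limit is a special case of stability. Existence follows from an explicit scheme, which works for every flux, whereas the particle construction of \cite{BCG} is tied to $A=-u^2$. We use no theorem about conservation laws or differential inclusions. Beyond integration theory and smooth ODEs, the tools are the theorems of Helly, Arzel\`a--Ascoli and Rademacher, and Gronwall's lemma.

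Several ingredients are borrowed. Inequality \eqref{eq:key} is modelled on B\'enilan's integral solutions \cite{Ben}, and the comparison at two different times is his uniqueness argument. The scheme is Brenier's transport-collapse method \cite{Br1}, in the quantile form used by Bolley, Brenier and Loeper \cite{BBL}, followed by an Euler step for the source. For equations without source, $L^2$ formulations in terms of quantiles or level sets are developed in \cite{Br2,BCDP,CG}. The admissibility of increasing jumps for a concave flux is classical; see \cite{BCDP} for the Coulomb problem with constant weights. Lipschitz bounds for sources of the present type appear in \cite{PD}. What we have not seen elsewhere is the direct derivation of \eqref{eq:key} from the entropy inequality.

Section \ref{sec:prelim} collects elementary facts about quantiles, the source term and the system \eqref{eq:ode}. In Section \ref{sec:entropy} we rewrite the entropy inequality and verify it for $F_N$. Section \ref{sec:mfl} contains the proofs of \eqref{eq:key} and of Theorem \ref{thm:main}.

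\begin{rem}
The weight equation is displayed in \cite{BCG} with $S(x_j-x_i)$. The sign consistent with \eqref{eq:pde} is the one in \eqref{eq:ode}, which is also the one used in the proof of \cite[Lemma 3.2]{BCG} and in \cite{BCJ}. The other convention amounts to replacing $S$ by $-S$, which leaves the hypotheses unchanged.
\end{rem}

\section{Preliminaries}\label{sec:prelim}

\subsection{Quantile functions}

Put $I\coloneqq(-\frac12,\frac12)$. Let $\M_R$ be the set of functions $F(x)=-\frac12+\mu((-\infty,x])$, where $\mu$ is a probability measure on $[-R,R]$, and let $\M\coloneqq\bigcup_{R>0}\M_R$. The set $\M_R$ is convex, and by Helly's theorem it is compact for the distance $\|F-G\|_1$. The \textit{quantile function} $X_F:I\to[-R,R]$ of $F\in\M_R$ is $X_F(u)\coloneqq\min\{x:F(x)\ge u\}$. It satisfies
\begin{equation}\label{eq:galois}
X_F(u)\le x\iff u\le F(x).
\end{equation}
Integrating $|\one_{X_F(u)\le x}-\one_{X_G(u)\le x}|$ over $\R\times I$ in both orders gives
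\begin{equation}\label{eq:iso}
\|F-G\|_1=\|X_F-X_G\|_{L^1(I)}.
\end{equation}
If $q$ is Lipschitz on $\overline I$, then \eqref{eq:galois} also gives
\begin{equation}\label{eq:layer}
q(F(x))=q(-\tfrac12)+\int_I q'(u)\,\one_{X_F(u)\le x}\,du,
\end{equation}
and hence, by Fubini's theorem,
\begin{equation}\label{eq:parts}
\int_\R q(F)\,\chi'\,dx=-\int_I\chi(X_F(u))\,q'(u)\,du,\qquad\chi\in C_0^\infty(\R).
\end{equation}

\subsection{The source term}

\begin{lem}\label{lem:source}
Let $F,G\in\M_R$ and $\mu\coloneqq\partial_xF$.

1. We have $\bS[F](x)=\int_{(-\infty,x]}S\star\mu\,d\mu$. This function is bounded by $\|S\|_\infty$ and vanishes outside $[-R,R]$. If $h>0$ and $h\|S\|_\infty\le1$, then $F+h\bS[F]\in\M_R$.

2. We have $\|\bS[F]-\bS[G]\|_1\le C\|F-G\|_1$ with $C\coloneqq r\|\phi\|_\infty$.
\end{lem}

\begin{proof}
Since $\phi\star F=S\star\mu\in C_0^\infty(\R)$, the formula is an integration by parts. As $S$ is odd, $\int S\star\mu\,d\mu=0$. Thus $\bS[F]$ vanishes outside $[-R,R]$, and $(1+hS\star\mu)\mu$ is a probability measure. This proves part 1.

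For part 2, let $\nu\coloneqq\partial_xG$ and let $f$ be a primitive of $\sgn(\bS[F]-\bS[G])$. The kernel $k(x,y)\coloneqq(f(x)-f(y))S(x-y)$ is symmetric. It is $C$-Lipschitz in $x$, because
\[
|S(z)|+|z\phi(z)|\le(r-|z|)\|\phi\|_\infty+|z|\,\|\phi\|_\infty=C\qquad\text{for }|z|\le r.
\]
By part 1 and the oddness of $S$,
\[
\int f'\,\bS[F]\,dx=-\int f\,(S\star\mu)\,d\mu=-\frac12\iint k\,d\mu\,d\mu,
\]
and likewise for $G$. With the $C$-Lipschitz function $w(x)\coloneqq\frac12\int k(x,y)\,d(\mu+\nu)(y)$ we obtain
\[
\|\bS[F]-\bS[G]\|_1=-\int w\,d(\mu-\nu)=\int w'\,(F-G)\,dx\le C\|F-G\|_1.\qedhere
\]
\end{proof}

\subsection{The particle system}

A \textit{solution} of \eqref{eq:ode} is an absolutely continuous curve which satisfies the equations for a.e.\ $t$. We label the opinions so that $x_1^0\le\dots\le x_N^0$.

\begin{prop}\label{prop:ode}
The system \eqref{eq:ode} has a solution on $[0,T]$ for every $T>0$. Every solution satisfies $m_i>0$, $\frac1N\sum_im_i=1$ and $x_1\le\dots\le x_N$ at all times.
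\end{prop}

\begin{proof}
Along a solution, $\dot m_i$ equals $m_i$ times a continuous function, so $m_i$ stays positive. The oddness of $S$ gives $\sum_i\dot m_i=0$. Since $\sgn$ is non-decreasing, $\dot x_i\le\dot x_j$ a.e.\ on $\{x_i>x_j\}$. Hence $(x_i-x_j)_+$ is non-increasing, and the order is preserved.

To construct a solution, freeze all the signs in \eqref{eq:ode} at their initial values. The resulting system is smooth. Its solution is global, since the weights again stay positive with mean $1$ and thus $|\dot x_i|\le1$. Opinions which coincide initially have equal velocities and remain together. The frozen signs are therefore the true ones until two distinct opinions meet, and at that time we start again. Each restart lowers the number of distinct opinions, so there are fewer than $N$ restarts.
\end{proof}

\section{The quantile version of the Burgers-type equation}\label{sec:entropy}

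By a \textit{flux} we mean a Borel function $A:[0,T]\times\overline I\to\R$ with
\[
L\coloneqq\sup_{t\in[0,T]}|A(t,\cdot)|_{\mathrm{Lip}}<\infty.
\]
This includes the class $C([0,T];\mathrm{Lip}(\overline I))$ of \cite{BCG}. We fix a Borel version $a$ of $\partial_uA$ with $|a|\le L$, and we extend $A(t,\cdot)$ to $\R$ by its values at $\pm\frac12$. The notion of solution is that of \cite[Definition 3.1]{BCG}, with data and solutions normalized to be right-continuous in $x$.

\begin{defn}\label{def:entropy}
A function $F$ of bounded variation on $[0,T]\times\R$ is an entropy solution of \eqref{eq:pde} with datum $F^0\in\M$ if the following hold.

(1) There is $R>0$ such that $F(t)\coloneqq F(t,\cdot)\in\M_R$ for all $t\in[0,T]$.

(2) $F(t)\to F^0$ in distributions as $t\to0^+$.

(3) For all $\alpha\in\R$ and $0\le\varphi\in C_0^\infty((0,T)\times\R)$,
\begin{equation}\label{eq:kruzhkov}
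\int_0^T\!\!\int_\R\Big(|F-\alpha|\,\partial_t\varphi+\sgn(F-\alpha)\big[(A(t,F)-A(t,\alpha))\,\partial_x\varphi+\bS[F]\,\varphi\big]\Big)\,dx\,dt\ge0.
\end{equation}
Solutions which agree for a.e.\ $t$ are identified.
\end{defn}

Note that a Lipschitz curve $F:[0,T]\to\M_R$ has bounded variation, since $\partial_xF$ and $\partial_tF$ are then finite measures. Such a curve is an entropy solution with datum $F(0)$ as soon as (3) holds.

We now consider, for a convex function $\eta$ and for all $0\le\chi\in C_0^\infty(\R)$, the inequality
\begin{equation}\label{eq:E}
\frac{d}{dt}\int_\R\chi\,\eta(F(t))\,dx\le Q_{\eta,\chi}(t,F(t))\qquad\text{in }\mathcal D'(0,T),
\end{equation}
where
\[
Q_{\eta,\chi}(t,G)\coloneqq\int_\R\chi\,\eta'(G)\,\bS[G]\,dx-\int_I\chi(X_G(u))\,\eta'(u)\,a(t,u)\,du.
\]

\begin{lem}\label{lem:E}
Let $F:[0,T]\to\M_R$ be measurable. Condition (3) is equivalent to \eqref{eq:E} for the functions $\eta=|\cdot-\alpha|$, $\alpha\in\R$, with $\eta'\coloneqq\sgn(\cdot-\alpha)$. It is satisfied if \eqref{eq:E} holds for all smooth convex $\eta$.
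\end{lem}

\begin{proof}
The function $q(u)=\sgn(u-\alpha)(A(t,u)-A(t,\alpha))$ is Lipschitz, with $q'(u)=\sgn(u-\alpha)\,a(t,u)$ a.e.\ in $I$. By \eqref{eq:parts}, inequality \eqref{eq:kruzhkov} for $\varphi=\zeta(t)\chi(x)$ is exactly \eqref{eq:E} tested against $\zeta$. Every test function $\varphi\ge0$ is a $C^1$ limit of sums of such products with $\zeta,\chi\ge0$, supported in a fixed compact set: convolve $\varphi$ with a product mollifier and take Riemann sums. This proves the equivalence.

For the last claim take $\eta(u)=\sqrt{(u-\alpha)^2+\varepsilon}$ and let $\varepsilon\to0$. We have $|\eta'|\le1$ and $\eta'(u)\to\sgn(u-\alpha)$ for every $u$, so dominated convergence applies.
\end{proof}

\begin{prop}\label{prop:FN}
For every solution of \eqref{eq:ode}, the function $F_N$ in \eqref{eq:FN} is an entropy solution of \eqref{eq:pde} with $A(t,u)=-u^2$.
\end{prop}

\begin{proof}
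By Proposition \ref{prop:ode} the $x_i$ and $m_i$ are Lipschitz, so $F_N$ is a Lipschitz curve in some $\M_R$. Put $\theta_i\coloneqq-\frac12+\frac1N\sum_{j\le i}m_j$, $x_0\coloneqq-\infty$ and $x_{N+1}\coloneqq+\infty$. On $[x_i,x_{i+1})$ we have $F_N=\theta_i$ and, by Lemma \ref{lem:source}, $\bS[F_N]=\dot\theta_i$. For smooth convex $\eta$, differentiating $\sum_{i=0}^N\eta(\theta_i)\int_{x_i}^{x_{i+1}}\chi\,dx$ therefore gives, for a.e.\ $t$,
\[
\frac{d}{dt}\int_\R\chi\,\eta(F_N)\,dx=\int_\R\chi\,\eta'(F_N)\,\bS[F_N]\,dx-\sum_{i=1}^N\chi(x_i)\,\dot x_i\int_{\theta_{i-1}}^{\theta_i}\eta'(u)\,du.
\]
Group the opinions according to their position $y$, and let $F_N$ jump from $b_y$ to $c_y$ at $y$. The opinions at $y$ have velocity $(\frac12-c_y)-(b_y+\frac12)=-(b_y+c_y)$, and $X_{F_N}=y$ on $(b_y,c_y)$. Since $a(t,u)=-2u$, we find
\begin{align*}
\frac{d}{dt}\int_\R\chi\,\eta(F_N)\,dx-Q_{\eta,\chi}(t,F_N)
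&=\sum_y\chi(y)\int_{b_y}^{c_y}(b_y+c_y-2u)\,\eta'(u)\,du\\
&=-\sum_y\chi(y)\int_{b_y}^{c_y}(u-b_y)(c_y-u)\,\eta''(u)\,du\le0.
\end{align*}
Lemma \ref{lem:E} completes the proof.
\end{proof}

\section{The Mean Field Limit}\label{sec:mfl}

We begin with inequality \eqref{eq:key}. The point is that no derivative of $\chi$ occurs in \eqref{eq:E}.

\begin{lem}\label{lem:key}
Let $F$ be an entropy solution and let $G\in\M$. Then, in $\mathcal D'(0,T)$,
\[
\frac{d}{dt}\|F(t)-G\|_1\le\int_\R\sgn(F(t)-G)\,\bS[F(t)]\,dx+\int_I\sgn(X_{F(t)}-X_G)\,a(t,u)\,du.
\]
\end{lem}

\begin{proof}
Choose $R$ so that $G$ and all the $F(t)$ lie in $\M_R$. Each limit below is taken by dominated convergence, after testing against a fixed $0\le\zeta\in C_0^\infty(0,T)$.

Let $J$ be a bounded interval, with or without its endpoints, and possibly a single point. Then $\one_J$ is the limit, at every point, of smooth functions $0\le\chi\le1$ supported in a fixed compact set. So \eqref{eq:E} holds with $\eta=|\cdot-\alpha|$ and $\chi=\one_J$. Now let $g:[-R,R]\to\R$ be non-decreasing with finitely many values. Its level sets $J=\{g=\alpha\}$ are intervals, and summing over them gives
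\begin{equation}\label{eq:step}
\frac{d}{dt}\int_{-R}^R|F-g|\,dx\le\int_{-R}^R\sgn(F-g)\,\bS[F]\,dx-\int_I\sgn\big(u-g(X_F(u))\big)\,a(t,u)\,du.
\end{equation}

We apply this to
\[
g_n^+(x)\coloneqq\frac{\lfloor nG(x)\rfloor+1}{n},\qquad g_n^-(x)\coloneqq\frac{\lceil nG(x-)\rceil-1}{n}.
\]
The first sequence tends to $G(x)$ strictly from above, and the second to $G(x-)$ strictly from below. Hence, for every $x$ and $u$,
\[
\tfrac12\sgn(u-g_n^+(x))+\tfrac12\sgn(u-g_n^-(x))\longrightarrow\psi(x,u)\coloneqq\one_{u>G(x)}-\one_{u<G(x-)}.
\]
Averaging the two inequalities \eqref{eq:step} and letting $n\to\infty$, we get
\[
\frac{d}{dt}\|F-G\|_1\le\int_{-R}^R\psi(x,F)\,\bS[F]\,dx-\int_I\psi(X_F(u),u)\,a(t,u)\,du.
\]
It remains to read $\psi$ in two ways. If $G$ is continuous at $x$, then $\psi(x,u)=\sgn(u-G(x))$ for all $u$. If $G$ takes the value $u\in I$ at most once, then \eqref{eq:galois} gives $\psi(x,u)=\sgn(X_G(u)-x)$ for all $x$. Only countably many $x$ and countably many $u$ are excluded, so we may use the first formula in the first integral and the second formula in the second.
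\end{proof}

\begin{cor}\label{cor:lip}
After modification on a null set of times, an entropy solution is a Lipschitz curve $F:[0,T]\to\M_R$ with $F(0)=F^0$.
\end{cor}

\begin{proof}
The right-hand side in Lemma \ref{lem:key} is at most $K\coloneqq2R\|S\|_\infty+L$. So, outside a single null set of times, $t\mapsto\|F(t)-G\|_1-Kt$ is non-increasing for all $G$ in a countable dense subset of $\M_R$. For $s<t$ outside this null set, letting $G\to F(s)$ gives $\|F(t)-F(s)\|_1\le K(t-s)$. The curve extends to $[0,T]$ by completeness, and its value at $0$ is $F^0$ by condition (2).
\end{proof}

We use this representative from now on. We can now state and prove the theorem.

\begin{thm}\label{thm:main}
Let $S\in C_0^\infty(\R)$ be odd and supported in $[-r,r]$, and put $C\coloneqq r\|\phi\|_\infty$. Let $A,\wt A$ be fluxes and let $F^0,\wt F^0\in\M$.

1. (Well-posedness) Equation \eqref{eq:pde} has exactly one entropy solution $F$ with datum $F^0$.

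2. (Stability) If $\wt F$ is the entropy solution with flux $\wt A$ and datum $\wt F^0$, then for all $t\in[0,T]$
\begin{align*}
\|F(t)-\wt F(t)\|_1
&\le e^{Ct}\Big(\|F^0-\wt F^0\|_1+\int_0^t\|\partial_u(A-\wt A)(s,\cdot)\|_{L^1(I)}\,ds\Big)\\
&\le e^{Ct}\Big(\|F^0-\wt F^0\|_1+t\sup_{s\in[0,T]}|A(s,\cdot)-\wt A(s,\cdot)|_{\mathrm{Lip}}\Big).
\end{align*}

3. (Mean field limit) Let $A(t,u)=-u^2$, and let $F_N$ be given by \eqref{eq:FN} for any solution of \eqref{eq:ode}. Then
\[
\sup_{t\in[0,T]}\|F_N(t)-F(t)\|_1\le e^{CT}\|F_N(0)-F^0\|_1.
\]
In particular, if $\|F_N(0)-F^0\|_1\to0$, then $F_N-F\to0$ in $C([0,T];L^1(\R))$.
\end{thm}

\begin{proof}
\textbf{Step 1. An explicit scheme.} Let $F^0\in\M_R$ and $\overline R\coloneqq R+LT$. Take $h=T/n$ with $h\|S\|_\infty\le1$, and put
\[
t_k\coloneqq kh,\qquad d_k(u)\coloneqq\int_{t_k}^{t_{k+1}}a(t,u)\,dt,
\]
so that $|d_k|\le Lh$. Starting from $G_0\coloneqq F^0$, we move each quantile by $d_k$ and then take an Euler step for the source:
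\begin{gather*}
E_k(x)\coloneqq\{u\in I:X_{G_k}(u)+d_k(u)\le x\},\\
G_k^*(x)\coloneqq-\tfrac12+|E_k(x)|,\qquad G_{k+1}\coloneqq G_k^*+h\bS[G_k^*].
\end{gather*}
Here $G_k^*$ is the shifted distribution function of the image of Lebesgue measure on $I$ under $X_{G_k}+d_k$. By Lemma \ref{lem:source} and induction, $G_k^*$ and $G_{k+1}$ belong to $\M_{R+Lt_{k+1}}\subset\M_{\overline R}$. Moreover, by \eqref{eq:layer} with $q(u)=u$ and by Lemma \ref{lem:source},
\begin{equation}\label{eq:increments}
\|G_k^*-G_k\|_1\le\int_I|d_k|\,du\le Lh,\qquad\|G_{k+1}-G_k^*\|_1\le2\overline R\,\|S\|_\infty h.
\end{equation}
Let $F^h$ be the piecewise affine curve with $F^h(t_k)=G_k$. These curves are uniformly Lipschitz and take values in the compact set $\M_{\overline R}$. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly as $h\to0$ to a Lipschitz curve $F$ with $F(0)=F^0$.

\medskip
\textbf{Step 2. The entropy inequality for the limit.} Fix a smooth convex $\eta$ and $0\le\chi\in C_0^\infty(\R)$. The constants in $O(\cdot)$ below do not depend on $k$ or $h$. Since $\eta'$ is non-decreasing, its integral over a subset of $I$ of given measure is smallest when the subset is an interval starting at $-\frac12$. Thus
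\[
\eta(G_k^*(x))\le\eta(-\tfrac12)+\int_{E_k(x)}\eta'(u)\,du.
\]
Subtract \eqref{eq:layer} for $\eta(G_k(x))$ and integrate against $\chi$. This gives
\begin{align*}
\int_\R\chi\,\big(\eta(G_k^*)-\eta(G_k)\big)\,dx
&\le-\int_I\eta'(u)\int_{X_{G_k}(u)}^{X_{G_k}(u)+d_k(u)}\chi(x)\,dx\,du\\
&=-\int_I\chi(X_{G_k}(u))\,\eta'(u)\,d_k(u)\,du+O(h^2).
\end{align*}
For the Euler step, Taylor's formula gives
\[
\int_\R\chi\,\big(\eta(G_{k+1})-\eta(G_k^*)\big)\,dx=h\int_\R\chi\,\eta'(G_k^*)\,\bS[G_k^*]\,dx+O(h^2).
\]
By Lemma \ref{lem:source} and \eqref{eq:iso}, each of the two terms of $Q_{\eta,\chi}(t,G)$ is a bounded Lipschitz function of $G\in\M_{\overline R}$, uniformly in $t$. By \eqref{eq:increments}, both $G_k$ and $G_k^*$ are within $O(h)$ of $F^h(t)$ for $t\in[t_k,t_{k+1}]$. Adding the two estimates and summing over $k$, we obtain for $0\le\sigma<\tau\le T$
\[
\int_\R\chi\,\big(\eta(F^h(\tau))-\eta(F^h(\sigma))\big)\,dx\le\int_\sigma^\tau Q_{\eta,\chi}(t,F^h(t))\,dt+O(h).
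\]
Letting $h\to0$ along the subsequence yields \eqref{eq:E} for $F$. By Lemma \ref{lem:E}, $F$ is an entropy solution.

\medskip
\textbf{Step 3. Stability and uniqueness.} Let $F$ and $\wt F$ be any entropy solutions with fluxes $A,\wt A$ and data $F^0,\wt F^0$, and write $\wt a=\partial_u\wt A$. By Corollary \ref{cor:lip}, the function
\[
D(t,s)\coloneqq\|F(t)-\wt F(s)\|_1
\]
is Lipschitz on $[0,T]^2$. Apply Lemma \ref{lem:key} to $F$ with $G=\wt F(s)$, apply it to $\wt F$ with $G=F(t)$, and add. For a.e.\ $(t,s)$ this gives
\begin{align*}
\partial_tD+\partial_sD
&\le\int_\R\sgn\big(F(t)-\wt F(s)\big)\big(\bS[F(t)]-\bS[\wt F(s)]\big)\,dx\\
&\qquad+\int_I\sgn\big(X_{F(t)}-X_{\wt F(s)}\big)\big(a(t,u)-\wt a(s,u)\big)\,du\\
&\le C\,D(t,s)+\|a(t,\cdot)-\wt a(s,\cdot)\|_{L^1(I)},
\end{align*}
where the last line uses Lemma \ref{lem:source}. By the theorems of Rademacher and Fubini, for a.e.\ $\varepsilon\in(0,T)$ the function $D$ is differentiable and satisfies this inequality at a.e.\ point of the segment $s=t+\varepsilon$. Gronwall's lemma on that segment gives
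\[
D(t,t+\varepsilon)\le e^{Ct}\Big(D(0,\varepsilon)+\int_0^t\|a(s,\cdot)-\wt a(s+\varepsilon,\cdot)\|_{L^1(I)}\,ds\Big),\qquad0\le t\le T-\varepsilon.
\]
Let $\varepsilon\to0$. Since translations are continuous in $L^1$, we obtain the first inequality of part 2 for $t<T$, and by continuity for $t=T$. The second inequality follows because $|I|=1$. Taking $\wt A=A$ and $\wt F^0=F^0$ gives uniqueness, so parts 1 and 2 are proved.

\medskip
\textbf{Step 4. Conclusion.} If $A(t,u)=-u^2$, then by Proposition \ref{prop:FN} the functions $F_N$ and $F$ are entropy solutions of the same equation. Part 3 is therefore part 2 with $\wt A=A$ and $\wt F=F_N$.
\end{proof}

\begin{rem}
Part 3 requires neither distinct initial opinions nor bounds on the $x_i^0$ and $m_i^0$ which are uniform in $N$. It also gives a rate. For $F^0\in\M_R$, take $m_i^0=1$ and $x_i^0=X_{F^0}\big(\frac{2i-1}{2N}-\frac12\big)$. Then $|F_N(0)-F^0|\le\frac1{2N}\one_{[-R,R]}$, and hence $\|F_N(t)-F(t)\|_1\le Re^{CT}/N$ on $[0,T]$. By \eqref{eq:iso}, the left-hand side is the Wasserstein distance $W_1(\mu_N(t),\partial_xF(t))$.
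\end{rem}

\end{document}
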